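\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newenvironment{pf}{\par\noindent{\sc Proof.}\ }{\qed\par\medskip}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\eL}{\mathcal{L}_{\hbar,\tau}(\g)}
\newcommand{\Eht}{\mathcal{E}_{\hbar,\tau}(\g)}
\newcommand{\eV}{\mathbb{V}}
\newcommand{\eW}{\mathbb{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\eX}{\mathfrak{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
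\newcommand{\hh}{\tfrac{\hbar}{2}}
\newcommand{\el}{^{\mathrm{ell}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Sym}{\mathfrak{S}}

\begin{document}

\title[Elliptic Drinfeld polynomials via residues]
{Elliptic Drinfeld polynomials via iterated residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a symmetrisable Kac--Moody algebra, and $\Eht$ the elliptic
quantum group determined by $\g$, an elliptic curve, and a non--torsion
point $\hbar$ on it. Gautam and Toledano Laredo classified the irreducible
integrable representations of $\Eht$ by elliptic Drinfeld polynomials, using
a monodromy functor from the quantum loop algebra and a Riemann--Hilbert
factorization. We give a short, self--contained proof in which the quantum
loop algebra plays no part. The polar parts of the currents act on germs of
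symmetric functions, and the simple module with any given highest weight is
obtained from this action by means of one iterated residue. Both the
necessity and the sufficiency of the Drinfeld condition are read off from
that residue. We also show by an example that irreducibility has to be
understood in the categorical sense for the theorem to hold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}\label{i:main}

Let $\g$ be a complex semisimple Lie algebra with Dynkin vertices $\bfI$ and
symmetrising integers $d_i$. Let $E_\tau=\C/(\Z+\tau\Z)$ be an elliptic curve
with odd theta function $\theta$, and let $\hbar\in\C$ have infinite order in
$E_\tau$. In \cite{GTL}, Gautam and Toledano Laredo introduced a category
$\eL$ of representations of the elliptic quantum group of $\g$. Its objects
are weight modules carrying meromorphic currents $\Phi_i(u)$ and
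$\eX_i^\pm(u,\lambda)$. The purpose of this paper is to give a simpler proof
of their main result.

\begin{thm}[{\cite[Thm.~1.3]{GTL}}]
Up to isomorphism, the finite--dimensional irreducible objects of $\eL$ with
integral weights are parametrised by $\bfI$--tuples of points of
$\bigcup_{N\geq0}E_\tau^N/\Sym_N$. The object with parameters
$\{b_{i,1},\ldots,b_{i,N_i}\}_{i\in\bfI}$ has a highest weight vector on which
$\Phi_i(u)$ acts by
\begin{equation}\label{eq:drinfeld}
\prod_{k=1}^{N_i}\frac{\theta(u-b_{i,k}+d_i\hbar)}{\theta(u-b_{i,k})}
\end{equation}
\end{thm}

We prove the general form of this result \cite[Thm.~9.1]{GTL}, where $\g$ is
any symmetrisable Kac--Moody algebra and the objects are integrable and in
category $\mathcal O$. It is stated as Theorem \ref{ss:theorem} below.

\subsection{}

In \cite{GTL}, the necessity of \eqref{eq:drinfeld} is proved by
straightening products of lowering operators, combined with an analysis of
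strings of zeros and poles. Existence and uniqueness are imported from the
quantum loop algebra $U_q(L\g)$. This takes a monodromy functor, the solution
of a factorization problem, an inverse functor, a check of the defining
relations for each functor, and the classification of simple
$U_q(L\g)$--modules \cite{CP,H}.

None of this is needed here. Our proof uses elementary complex analysis, and
has three steps.
\begin{itemize}
\item[1.] After one gauge transformation, the polar parts of
$\eX_i^\pm(u,\lambda)$ do not depend on $\lambda$. They then satisfy two
simple relations, which define what we call a {\em local module}. Ordinary
highest weight theory applies to local modules, and gives uniqueness.
\item[2.] For any highest weight $(A_i(u))$, we write down the simple local
module. It is a subquotient of a space of symmetric germs, governed by the
iterated residue
\[
R(F)=\oint\!\cdots\!\oint F(z_1,\ldots,z_n)\prod_kA(z_k)
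\prod_{l<k}\zeta(z_k,z_l)^{-1}\,dz_1\cdots dz_n
\]
For $\g=\mathfrak{sl}_2$, the kernel is
$\zeta(z,w)=\theta(z-w+\hbar)/\theta(z-w)$.
\item[3.] We decide when this module is integrable. Take
$\g=\mathfrak{sl}_2$, and suppose that $R$ is non--zero in $n$ variables and
zero in $n+1$. For a suitable $F$, the functional $R(F\,\cdot\,)$ is
evaluation at a point $(b_1,\ldots,b_n)$. Integrating over one more variable
shows that $A(z)\prod_l\zeta(z,b_l)^{-1}$ has no poles, which gives
\eqref{eq:drinfeld}. The converse, for any $\g$, follows by computing $R$ one
variable at a time.
\end{itemize}

\subsection{}\label{i:care}

Three points in the formulation of \cite{GTL} call for care.
\begin{itemize}
\item An object is called irreducible in \cite[\S3.8]{GTL} if it has no
proper non--zero stable subspace, and \cite[Cor.~9.3]{GTL} identifies this
with the categorical notion. The two notions differ, and the classification
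is false for the first (Section \ref{ss:example}). We prove it for the
second. We also prove it for the first on $\lambda$--flat objects, which is
the setting of \cite[Thm.~3.8]{GTL}.
\item Integrality of the weights is implicit in \cite{GTL}, but does not
follow from the axioms. Section \ref{ss:nonintegral} gives the classification
without it.
\item For $i\neq j$, we correct a factor of $2$ in the dynamical shift of the
relation (EQ5). The correction is forced by the gauge invariance which
\cite{GTL} asserts and uses (Remark \ref{ss:morphisms}).
\end{itemize}

\subsection{Sources of the method}

Passing to polar parts is an idea of Young \cite{Y} for $U_q(L\g)$, and is
used in \cite[\S\S3--4]{GTL}. Our gauge transformation merges the two in
\cite[\S\S3.6, 8.3]{GTL}, and rests on the Fourier expansion of
\cite[\S3.5]{GTL}.

Shuffle products and wheel conditions are due to Feigin--Odesskii \cite{FO},
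and were related to Drinfeld currents by Enriquez \cite{E}. Actions on
quotients of shuffle algebras appear in the work of
Feigin--Jimbo--Miwa--Mukhin \cite{FJMM}. The closest precedent for Step 2 is
Negu\c{t}'s description of the simple modules of quantum loop algebras as
quotients of shuffle algebras by residue conditions \cite{N}, continued with
Hernandez in \cite{HN}. Section \ref{s:model} is a local, elliptic version of
that construction. Yang--Zhao \cite{YZ} realised the elliptic currents in a
shuffle algebra for symmetric $\g$, and constructed representations from
quiver varieties. What is added here is the integrability criterion of Step
3, and the observation that these elements suffice to prove the
classification. We use no result of the papers just cited.

\subsection{Other classification results}

Highest weight modules of Felder's elliptic quantum group of
$\mathfrak{sl}_2$ were studied by Felder--Varchenko \cite{FV}. Konno--Motegi
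\cite{KM} classified the finite--dimensional irreducible representations of
$U_{q,p}(\widehat{\mathfrak{gl}}_N)$, using its relation to the quantum affine
algebra. For the Yangian of $\mathfrak{sl}_2$, Gradov--Ilin \cite{GI} recently
derived the Drinfeld condition from identities among the generators, following
Chari--Pressley. The passage from integrability to finite--dimensionality in
Section \ref{ss:finite} is the usual one, as in \cite{CP}.

\subsection{Outline of the paper}

Section \ref{s:eqg} recalls the category $\eL$ and states the theorem. Steps
1, 2 and 3 occupy Sections \ref{s:local}, \ref{s:model} and \ref{s:int}
respectively. They are assembled in Section \ref{s:class}.

\section{Elliptic quantum groups}\label{s:eqg}

\subsection{}

Let $(a_{ij})_{i,j\in\bfI}$ be a generalized Cartan matrix, symmetrised by
positive integers $d_i$, with realization $(\h,\alpha_i,\alpha_i^\vee)$ and
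Kac--Moody algebra $\g$. Fix a symmetric form on $\h^*$ with
$(\lambda,\alpha_i)=d_i\lambda(\alpha_i^\vee)$, and write
$\lambda_i=(\lambda,\alpha_i)$. A weight $\nu$ is {\em integral} if all
$\nu(\alpha_i^\vee)\in\Z$. Set
\[
Q=\bigoplus_i\Z\alpha_i\qquad \fa=\bigoplus_i\C\alpha_i\qquad
P^\vee=\{\gamma\in\fa:\gamma_i\in\Z\text{ for all }i\}\supset Q
\]
Let $\operatorname{Im}\tau>0$ and $\Lambda=\Z+\tau\Z$, and assume that
$n\hbar\notin\Lambda$ for all integers $n\neq0$. We abbreviate
$\hbar_i=d_i\hbar$ and $\hbar_{ij}=\hbar(\alpha_i,\alpha_j)/2$, so that
$\hbar_{ii}=\hbar_i$.

Translation by $\Z\hbar/2$ acts freely on $\C/\Lambda$. Lifting one point of
each orbit, we obtain a set $S\subset\C$ of representatives of $\C/\Lambda$
which is stable under $\pm\hbar/2$. It is fixed from now on.

\subsection{}\label{ss:theta}

Write $\iota=\sqrt{-1}$. The function $\theta$ is entire and odd, has simple
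zeros on $\Lambda$ and no others, and satisfies $\theta'(0)=1$,
$\theta(u+1)=-\theta(u)$ and
$\theta(u+\tau)=-e^{-\pi\iota\tau-2\pi\iota u}\theta(u)$. We say that a
meromorphic function $F$ has {\em multiplier} $t$ if $F(u+1)=F(u)$ and
$F(u+\tau)=e^{-2\pi\iota t}F(u)$. The functions
\[
\sigma_t(u)=\frac{\theta(u+t)}{\theta(u)\theta(t)}\qquad\text{and}\qquad
\rho_{ij}(u)=\frac{\theta(u+\hbar_{ij})}{\theta(u-\hbar_{ij})}
\]
have multipliers $t$ and $2\hbar_{ij}$, and $\sigma_t$ has residue $1$ at
$0$. Fourier expansion gives the first of the following facts. The second
follows from it and the argument principle.
\begin{itemize}
\item[(T1)] A non--zero entire function with multiplier $t$ is of the form
$Ce^{2\pi\iota mu}$, with $m\in\Z$ and $t+m\tau\in\Z$. Thus, if
$t\notin\Lambda$, a function with multiplier $t$ is determined by its polar
parts.
\item[(T2)] A non--zero function with a multiplier is uniquely a finite
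product $Ce^{2\pi\iota mu}\prod_{s\in S}\theta(u-s)^{n_s}$, with
$m,n_s\in\Z$.
\end{itemize}
The symbol $\oint$ always includes the factor $1/2\pi\iota$.

\subsection{The category $\eL$}\label{ss:category}

We follow \cite[\S\S2.3, 2.6]{GTL}. A {\em weight module} is a diagonalizable
$\h$--module $\eV=\bigoplus\eV_\nu$ with finite--dimensional weight spaces,
whose weights lie in finitely many sets $\mu-\sum_i\Z_{\geq0}\alpha_i$. It is
{\em integrable} if, for all $\nu$ and $i$, we have $\eV_{\nu-n\alpha_i}=0$
for $n\gg0$.

An object of $\eL$ is an integrable weight module with operators $\Phi_i(u)$
and $\eX_i^\pm(u,\lambda)$ which, on each $\eV_\nu$, are meromorphic
functions of $u\in\C$ and $\lambda\in\hh\nu+\fa$. They are subject to the
following axioms, in which $\eta=\pm\hbar_{ij}$.

\medskip\noindent{\bf Periodicity conditions.} On $\eV_\nu$, the current
$\Phi_i$ has multiplier $\hbar\nu_i$. The current $\eX_i^\pm$ has multiplier
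$\lambda_i$ in $u$ and is $P^\vee$--periodic in $\lambda$, and its set of
poles is stable under $\Lambda\times(P^\vee+\tau P^\vee)$.

\medskip\noindent{\bf Commutation relations.}
\begin{itemize}
\item[(EQ1)] The $\Phi_i(u)$ have weight $0$, all commute, and are invertible
on each weight space for generic $u$.
\item[(EQ2)] $\eX_i^\pm(u,\lambda)$ has weight $\pm\alpha_i$.
\item[(EQ3)] For all $i,j$,
\begin{multline*}
\Ad(\Phi_i(u))\,\eX_j^\pm(v,\lambda)=
\frac{\theta(u-v+\eta)}{\theta(u-v-\eta)}\eX_j^\pm(v,\lambda\pm\hbar\alpha_i)\\
+\theta(2\eta)\sigma_{\lambda_j}(v-u+\eta)\,
\eX_j^\pm(u-\eta,\lambda\pm\hbar\alpha_i)
\end{multline*}
\item[(EQ4)] $Z_{ij}(u,v)+Z_{ji}(v,u)=0$, where
\begin{align*}
Y_{ij}(u,v)&=\eX_i^\pm(u,\lambda\pm\hh\alpha_j)\,\eX_j^\pm(v,\lambda\mp\hh\alpha_i)\\
Z_{ij}(u,v)&=\theta(\lambda_i+\lambda_j)\theta(u-v-\eta)\,Y_{ij}(u,v)\\
&\quad-\theta(\lambda_i+\eta)\theta(u-v-\lambda_j)\,Y_{ij}(u,u+\lambda_i)\\
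&\quad-\theta(\lambda_j-\eta)\theta(u-v+\lambda_i)\,Y_{ij}(v+\lambda_j,v)
\end{align*}
\item[(EQ5)] If $\lambda+\lambda'=\hbar\nu+\hh(\alpha_i-\alpha_j)$ then, on
$\eV_\nu$,
\[
\theta(\hbar_i)[\eX_i^+(u,\lambda),\eX_j^-(v,\lambda')]=\delta_{ij}\left(
\sigma_{\lambda_i}(u-v)\Phi_i(v)+\sigma_{\lambda'_i}(v-u)\Phi_i(u)\right)
\]
\end{itemize}

\begin{rem}
If the Cartan matrix is invertible, then $\hh\nu+\fa=\h^*$. In general,
\cite[\S2.1]{GTL} projects weights to $\fa$ in order to shift $\lambda$ by
them. We keep the translates of $\fa$ instead, so that all shifts can be read
literally. For finite--dimensional $\eV$, the condition on poles may equally
be imposed on $\eV$ as a whole. The proofs below apply unchanged.
\end{rem}

\subsection{Morphisms}\label{ss:morphisms}

A morphism $\eV\to\eW$ is a function $\varphi:\fa\to\Hom_\h(\eV,\eW)$ which
is meromorphic on each $\eV_\nu$, and satisfies there
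\begin{equation}\label{eq:morphism}
\begin{aligned}
\varphi(\kappa)\,\Phi_i(u)&=\Phi_i(u)\,\varphi(\kappa-\hbar\alpha_i)\\
\varphi(\kappa)\,\eX_i^\pm(u,\hh\nu\pm\kappa)&=
\eX_i^\pm(u,\hh\nu\pm\kappa)\,\varphi(\kappa-\hh\alpha_i)
\end{aligned}
\end{equation}
It is injective (resp.\ surjective) if it is so on each weight space for
generic $\kappa$, and it is an isomorphism if it is both. A non--zero object
is {\em irreducible} if every non--zero injective morphism into it is an
isomorphism.

Given an invertible $\varphi:\fa\to\Hom_\h(\eV,\eV)$, there are unique new
currents on $\eV$ for which $\varphi$ satisfies \eqref{eq:morphism}. If the
new $\Phi_i$ are independent of $\kappa$, this {\em gauge transformation}
preserves (EQ3)--(EQ5). To see this, regard
$\eX_i^\pm(u,\hh\nu\pm\kappa)|_{\eV_\nu}$ as an arrow from
$\kappa-\hh\alpha_i$ to $\kappa$, and $\Phi_i(u)$ as an arrow from any point
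to its translate by $\hbar\alpha_i$. Put $\kappa=\pm(\lambda-\hh\nu)$, with
the upper sign for (EQ5), and multiply (EQ3) by $\Phi_i(u)$ on the right. On
$\eV_\nu$, every term of (EQ3), (EQ4), (EQ5) is then a composable path
\[
\kappa-\hh\alpha_j\to\kappa+\hbar\alpha_i,\qquad
\kappa-\hh(\alpha_i+\alpha_j)\to\kappa,\qquad
\kappa-\hh\alpha_i\to\kappa+\hh\alpha_j
\]
respectively. The inner factors $\varphi^{\pm1}$ therefore cancel, and the
outer ones are common to all terms.

\begin{rem}
The constraint in (EQ5) is printed in \cite{GTL} as
$\lambda+\lambda'=\hbar(\nu+\alpha_i-\alpha_j)$. For $i\neq j$ the paths are
then not composable, contrary to the gauge invariance stated in
\cite[\S2.4]{GTL} and used in \cite[\S\S3.6, 8.3]{GTL}. We treat this as a
misprint. The objects constructed below satisfy (EQ5) for $i\neq j$ with no
constraint on $\lambda,\lambda'$.
\end{rem}

\subsection{Classification theorem}\label{ss:theorem}

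Following \cite[\S3.6]{GTL}, call $\eV$ {\em $\lambda$--flat} if no two
distinct joint eigenvalues $B,B'$ of the $\Phi_i(u)$ on the same weight space
satisfy $B'_i=e^{2\pi\iota\hbar\beta_i}B_i$ for some $\beta\in Q$ and all
$i$. A {\em Drinfeld datum} is a pair $(\mu,\bfb)$, where $\mu$ is a dominant
integral weight and $\bfb_i=\{b_{i,k}\}$ is an unordered tuple of
$N_i=\mu(\alpha_i^\vee)$ complex numbers for each $i$.

\begin{thm}\hfill
\begin{enumerate}
\item Let $\eV\in\eL$, and let $\mu$ be an integral weight with
$\eV_{\mu+\alpha_i}=0$ for all $i$. If $\Omega\in\eV_\mu$ is a joint
eigenvector of the $\Phi_i(u)$, its eigenvalues are constant multiples of
\eqref{eq:drinfeld} for some Drinfeld datum $(\mu,\bfb)$.
\item For each Drinfeld datum there is an irreducible object $\LL(\mu,\bfb)$,
generated under the $\eX_i^-$ by a vector of weight $\mu$ with eigenvalues
\eqref{eq:drinfeld}. It has no proper non--zero stable subspace, and is
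finite--dimensional if $\g$ is.
\item $\LL(\mu,\bfb)\cong\LL(\mu',\bfb')$ if and only if $\mu=\mu'$ and
$\bfb_i\equiv\bfb'_i$ modulo $\Lambda$ for all $i$.
\item Every irreducible object with integral weights is isomorphic to some
$\LL(\mu,\bfb)$. So is every non--zero $\lambda$--flat object with integral
weights and no proper non--zero stable subspace.
\end{enumerate}
\end{thm}

For semisimple $\g$, the weight $\mu$ is determined by the $N_i$, and Theorem
\ref{i:main} follows.

\section{Local modules}\label{s:local}

In this section, we replace the currents $\eX_i^\pm$ by their polar parts,
and remove the dynamical variable.

\subsection{}\label{ss:local}

Let $\F=\bigoplus_{s\in S}\F_s$, where $\F_s$ is the ring of holomorphic
germs at $s$. For $f\in\F$ and $F$ meromorphic, $\Res(fF)$ denotes the sum of
the residues of $fF$ at the points of $S$.

\begin{defn}
A {\em local module} is a weight module $V$ with currents $\Phi_i(u)$
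satisfying (EQ1) and the periodicity condition, and with operators
$x_i^\pm(f)$ of weight $\pm\alpha_i$, linear in $f\in\F$. On each weight
space, $x_i^\pm(f)$ must depend only on a finite jet of $f$ along a finite
subset of $S$. The relations are
\begin{align}
\Ad(\Phi_i(u))\,x_j^\pm(f)&=x_j^\pm\left(\rho_{ij}(u-z)^{\pm1}f(z)\right)
\tag{L3}\\
\theta(\hbar_i)[x_i^+(f),x_j^-(g)]&=\delta_{ij}\Res(fg\,\Phi_i)\tag{L5}
\end{align}
\end{defn}

On a given weight space, $x_i^\pm$ can be applied to any function of $z$
which is holomorphic on the relevant finite set. Likewise,
$f(z)g(w)\mapsto x_i^\pm(f)x_j^\pm(g)$ extends to a map
$K\mapsto x_i^\pm x_j^\pm(K)$ on jets in two variables. The following
relation, for all $H$, is not part of the definition:
\begin{equation}
x_i^\pm x_j^\pm\big(\theta(z-w\mp\hbar_{ij})H(z,w)\big)+
x_j^\pm x_i^\pm\big(\theta(z-w\mp\hbar_{ij})H(w,z)\big)=0\tag{L4}
\end{equation}

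\subsection{Highest weights}\label{ss:hw}

A non--zero $\Omega\in V_\mu$ is a {\em highest weight vector} of highest
weight $(\mu,A)$ if $x_i^+(f)\Omega=0$ and $\Phi_i(u)\Omega=A_i(u)\Omega$ for
all $i,f$. Every non--zero local module has one: take a joint eigenvector in
a maximal weight space.

\begin{lem}
The submodule generated by a highest weight vector $\Omega$ is spanned by the
vectors $x^-_{i_n}(f_n)\cdots x^-_{i_1}(f_1)\Omega$, and has a simple quotient
with the same highest weight. A simple local module is determined up to
isomorphism by its highest weight.
\end{lem}

\begin{pf}
The span is stable under the $\Phi_i(u)$ by (L3), and then under the
$x_i^+(f)$ by (L5). Its $\mu$--weight space is $\C\Omega$, so the sum of its
proper submodules is proper. If $V,V'$ are simple with the same highest
weight, the submodule of $V\oplus V'$ generated by $(\Omega,\Omega')$ has a
one--dimensional $\mu$--weight space. It therefore meets $V$ and $V'$
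trivially, and is the graph of an isomorphism.
\end{pf}

\subsection{From local modules to currents}\label{ss:currents}

For a local module $V$, let $V\el$ be the space $V$ with the currents
$\Phi_i(u)$ and
\begin{equation}\label{eq:currents}
\eX_i^\pm(u,\lambda)=x_i^\pm\big(\sigma_{\lambda_i}(u-z)\big)
\end{equation}
Note that $x_i^\pm(f)=\Res\big(f\,\eX_i^\pm(\cdot,\lambda)\big)$.

\begin{prop}
If $V$ is integrable, then $V\el$ satisfies all the axioms of $\eL$ except
possibly {\rm(EQ4)}. It satisfies {\rm(EQ4)} if $V$ satisfies {\rm(L4)}.
\end{prop}

\begin{pf}
Only the condition on poles and (EQ3)--(EQ5) need proof.

{\em Poles.} Restrict $x=x_i^\pm$ to a weight space on which it is non--zero.
The poles of \eqref{eq:currents} in $u$ are $\Lambda$--periodic. The only
other possible poles are at $\lambda_i=m+n\tau\in\Lambda$, with residue
$x(e^{2\pi\iota n(z-u)})$, and we claim that all of these occur. The
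functions $\rho_{ii}(u-z)$ of $z$, for generic $u$, separate points of $S$
and have non--zero derivatives, so they generate the algebra of jets. By
(L3), the kernel of $x$ is then a proper ideal, and contains no unit.

(EQ3). With $t=\lambda_j$, this follows from (L3) and the identity
\begin{multline*}
\frac{\theta(u-z+\eta)}{\theta(u-z-\eta)}\sigma_t(v-z)=
\frac{\theta(u-v+\eta)}{\theta(u-v-\eta)}\sigma_{t+2\eta}(v-z)\\
+\theta(2\eta)\sigma_t(v-u+\eta)\sigma_{t+2\eta}(u-\eta-z)
\end{multline*}
The identity holds by (T1), since both sides have multiplier $t+2\eta$ in
$-z$, and the same polar parts at $z=v$ and $z=u-\eta$.

(EQ5). For $i\neq j$ this is immediate from (L5). For $i=j$, the function
$\sigma_{\lambda_i}(u-z)\sigma_{\lambda'_i}(v-z)\Phi_i(z)$ is elliptic in
$z$. The sum of its residues at the poles of $\Phi_i$ is thus minus the sum
of those at $z=u,v$, which is the right--hand side of (EQ5).

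(EQ4). Set
\[
H(z,w)=\frac{\theta(u-v-\lambda_j)\,\theta(u-v+\lambda_i)\,
\theta(z+w-u-v-\lambda_i-\lambda_j)}
{\theta(u-z)\,\theta(v+\lambda_j-z)\,\theta(v-w)\,\theta(u+\lambda_i-w)}
\]
Then $\theta(z-w-\eta)H$ has multiplier $\lambda_i+\eta$ in $-z$ and
$\lambda_j-\eta$ in $-w$. By (T1), it is a linear combination of the products
$\sigma_{\lambda_i+\eta}(p-z)\sigma_{\lambda_j-\eta}(q-w)$, for
\[
(p,q)=(u,v),\quad(u,u+\lambda_i),\quad(v+\lambda_j,v),\quad
(v+\lambda_j,u+\lambda_i)
\]
The coefficients are the double residues at these points. The last is $0$,
and the first three are the coefficients in the definition of $Z_{ij}$. Hence
$Z_{ij}(u,v)=x_i^\pm x_j^\pm(\theta(z-w-\eta)H)$. Exchanging $(i,u)$ with
$(j,v)$ turns $H(z,w)$ into $H(w,z)$, so (EQ4) is an instance of (L4).
\end{pf}

\subsection{Polar parts}\label{ss:poles}

Conversely, let $\eV\in\eL$, and set
$x_j^\pm(f;\lambda)=\Res\big(f\,\eX_j^\pm(\cdot,\lambda)\big)$ for generic
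$\lambda$.

\begin{lem}
On each weight space, $x_j^\pm(f;\lambda)$ is holomorphic in $\lambda$, and
depends only on a fixed finite jet of $f$ along a fixed finite set. Moreover,
\begin{align}
\eX_j^\pm(u,\lambda)&=x_j^\pm\big(\sigma_{\lambda_j}(u-z);\lambda\big)
\label{eq:partial}\\
\Ad(\Phi_i(u))\,x_j^\pm(f;\lambda)&=
x_j^\pm\big(\rho_{ij}(u-z)^{\pm1}f;\lambda\pm\hbar\alpha_i\big)\label{eq:diff}
\end{align}
\end{lem}

\begin{pf}
Let $D$ be the set of poles of $\eX_j^\pm(v,\lambda)$ on the weight space. We
first observe that
\begin{equation}\label{eq:dense}
\{v\}\times(\lambda+\hbar Q)\subset D\quad\Longrightarrow\quad
\{v\}\times(\lambda+\fa)\subset D
\end{equation}
Indeed, by periodicity, $D$ then contains $(v,\lambda+\sum t_i\alpha_i)$ for
all $t_i\in\Lambda+\Z\hbar$. This group is not discrete, so the identity
theorem applies to each $t_i$ in turn.

Call an irreducible hypersurface {\em mixed} if its points are cut out
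neither by a condition on $v$ alone, nor by one on $\lambda$ alone. Fix a
generic $u$ in (EQ3). The last term has no mixed poles, and the coefficient
of the first has no mixed zeros or poles. The union of the mixed components
of $D$ is therefore stable under $\hbar Q$. By \eqref{eq:dense}, it lies in
the union of the components $v=\text{const}$, so it is empty.

Thus the poles in $v$ do not move with $\lambda$, and have bounded order.
This gives the assertion on jets, and \eqref{eq:partial} follows from (T1).
Multiplying (EQ3) by $f(v)$ and taking residues gives \eqref{eq:diff}. By
\eqref{eq:diff}, the set of $\lambda$ at which some $x_j^\pm(f;\cdot)$ is
singular is stable under $\hbar Q$. For any such $\lambda$ we would have
$\C\times(\lambda+\hbar Q)\subset D$, and $D$ would be everything by
\eqref{eq:dense}. So there is none.
\end{pf}

\subsection{Gauge transformation}\label{ss:gauge}

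\begin{prop}
Every $\eV\in\eL$ is isomorphic to an object $V\el$ of $\eL$, where $V$ is a
local module with the same underlying weight module. The currents $\Phi_i(u)$
of $\eV$ and $V$ differ by a constant factor on each joint generalized
eigenspace of $\eV$. If $\eV$ is $\lambda$--flat, every submodule of $V$ is a
stable subspace of $\eV$.
\end{prop}

\begin{pf}
Decompose each $\eV_\nu$ into joint generalized eigenspaces $\eV_\nu[B]$,
where $B=(B_i(u))$. The quotient $\fa/P^\vee$ is an algebraic torus, with
characters $\chi(\kappa)=e^{2\pi\iota(\kappa,\beta)}$, $\beta\in Q$. By Lemma
\ref{ss:poles}, we may expand on $\eV_\nu$
\[
x_j^\pm(f;\hh\nu\pm\kappa)=\sum_\chi\chi(\kappa)\,y_\chi(f)
\]
and \eqref{eq:diff} becomes
$\Ad(\Phi_i(u))\,y_\chi(f)=\chi(\hbar\alpha_i)\,y_\chi(\rho_{ij}(u-z)^{\pm1}f)$.
Let $f\in\F_s$. Multiplication by $z-s$ is nilpotent on jets, so $y_\chi(f)$
is a generalized eigenvector of $\Ad(\Phi_i(u))$. It therefore maps
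$\eV_\nu[B]$ to $\eV_{\nu\pm\alpha_j}[B']$, where
\[
B'_i(u)=\chi(\hbar\alpha_i)\,\rho_{ij}(u-s)^{\pm1}B_i(u)
\]

Let $C(B)\in(\C^\times)^\bfI$ be the tuple of constants attached to the $B_i$
by (T2), and put $e(\chi)=(\chi(\hbar\alpha_i))_i$. Since
$s\pm\hbar_{ij}\in S$, we have $C(B')=e(\chi)C(B)$. The homomorphism $e$ is
injective, as $\hbar\notin\mathbb{Q}$. Choose representatives for the cosets
of its image, and define $\chi_B$ by requiring $e(\chi_B)^{-1}C(B)$ to be a
representative. Then $\chi=\chi_{B'}/\chi_B$.

Apply the gauge transformation $\varphi(\kappa)$ which acts on $\eV_\nu[B]$
by $\chi_B(\kappa)^{-1}$. On this space, it multiplies $\Phi_i(u)$ by the
constant $\chi_B(\hbar\alpha_i)^{-1}$, and it multiplies
$\chi(\kappa)y_\chi(f)$ by
$\chi_{B'}(\kappa)^{-1}\chi_B(\kappa-\hh\alpha_j)$. The new residues
$x_j^\pm(f)$ are thus independent of $\kappa$. By \eqref{eq:partial}, the new
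currents are given by \eqref{eq:currents}, and they satisfy (EQ3)--(EQ5) by
Section \ref{ss:morphisms}.

Taking residues in (EQ3) gives (L3). To get (L5), multiply (EQ5) by
$f(u)g(v)$ and integrate over small circles around points of $S$, the circle
for $u$ being the larger. The term with $\Phi_i(u)$ is holomorphic in $v$ and
drops out, and the other gives $\Res(fg\,\Phi_i)$. So $V$ is a local module,
and $V\el\in\eL$ by Proposition \ref{ss:currents}.

Finally, if $\eV$ is $\lambda$--flat, distinct $B$ on a weight space give
distinct new eigenvalues $e(\chi_B)^{-1}B$. Then $\varphi(\kappa)$ is a
scalar on each generalized eigenspace of $V$, and preserves every submodule.
\end{pf}

\section{Construction of the simple modules}\label{s:model}

Fix $\mu\in\h^*$ and non--zero meromorphic functions $A_i$ with multipliers
$\hbar\mu_i$. We construct the simple local module of highest weight
$(\mu,A)$.

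\subsection{Symmetric germs}

From now on each variable carries a {\em colour} in $\bfI$, that is, it
ranges over $\C\times\bfI$. Order $\bfI$ arbitrarily. For $z$ of colour $i$
and $w$ of colour $j$, set $A(z)=A_i(z)$ and
\[
\zeta(z,w)=\frac{\theta(z-w+\hbar_{ij})}{\varepsilon(z,w)}
\qquad\text{where}\qquad
\varepsilon(z,w)=\begin{cases}\theta(z-w)&i=j\\1&i<j\\-1&i>j\end{cases}
\]
As $\varepsilon$ is antisymmetric, $\zeta(z,w)/\zeta(w,z)=\rho_{ij}(z-w)$.

Let $\G_n$ be the direct sum of the rings of holomorphic germs at all points
$\bfs\in(S\times\bfI)^n$. Let $M_n\subset\G_n$ be the $\Sym_n$--invariants,
$M_0=\C$ and $M=\bigoplus_nM_n$. A germ in variables $z_1,\ldots,z_n$ of
colours $i_1,\ldots,i_n$ is given weight $\mu-\sum\alpha_{i_k}$. For
$G\in M_n$, define
\begin{align*}
\Phi_i(u)G&=A_i(u)\prod_{l=1}^n\rho_{ii_l}(u-z_l)^{-1}\cdot G\\
x_i^-(f)G&=\sum_{k=1}^{n+1}f(z_k)\,
G(z_1,\ldots,\widehat{z_k},\ldots,z_{n+1})\prod_{l\neq k}\zeta(z_l,z_k)\\
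x_i^+(f)G&=\frac1{\theta(\hbar_i)}\oint f(z)A(z)\,G(z_1,\ldots,z_{n-1},z)
\prod_{l=1}^{n-1}\zeta(z,z_l)^{-1}\,dz
\end{align*}
and $x_i^+(f)M_0=0$. Here $f$ is regarded as a germ in colour $i$, and is
zero in the other colours. The first formula makes sense for generic $u$. The
second is holomorphic, because a symmetric function cannot have a simple pole
along $z_k=z_l$. In the third, $z$ runs over small circles around the points
where $f$ is supported, while the $z_l$ stay much closer to their base
points.

\subsection{Relations}\label{ss:relations}

\begin{lem}
These operators satisfy {\rm(L3)}, {\rm(L4)} and {\rm(L5)} on $M$.
\end{lem}

Here $x_i^\pm x_j^\pm(K)$ is defined by substituting $K$ for $f(z)g(w)$ in
the formula for $x_i^\pm(f)x_j^\pm(g)$, and $\Res$ is the contour integral
just described.

\medskip
\begin{pf}
(L3) is clear. For (L5), apply $\theta(\hbar_i)x_i^+(f)$ to the sum defining
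$x_j^-(g)G$, with $z=z_{n+1}$. In the term $k\leq n$, the factor
$\zeta(z,z_k)$ cancels against its inverse, and these terms add up to
$\theta(\hbar_i)x_j^-(g)x_i^+(f)G$. The term $k=n+1$ is
\[
\delta_{ij}\oint f(z)g(z)A(z)\prod_{l=1}^n\frac{\zeta(z_l,z)}{\zeta(z,z_l)}
\,dz\cdot G=\delta_{ij}\Res(fg\,\Phi_i)\,G
\]

The left--hand side of (L4) is $x^\pm x^\pm(K)$, summed over colours, where
$K=\theta(z-w\mp\hbar_{ij})H$ and $H$ is symmetric in two coloured variables.
Now $x^-x^-(K)G$ is a sum over ordered pairs $(z,w)=(z_k,z_m)$ of
$K(z,w)\zeta(w,z)$ times a factor symmetric in $z,w$. Since
$\theta(z-w+\hbar_{ij})\zeta(w,z)$ is antisymmetric, the sum vanishes.
Similarly, $x^+x^+(K)G$ is a double integral of $K(z,w)\zeta(w,z)^{-1}$ times
a factor which is symmetric in $z,w$ and has no pole relating them. Here
$\theta(z-w-\hbar_{ij})\zeta(w,z)^{-1}=\varepsilon(z,w)$ is holomorphic and
antisymmetric. So the two circles may be given the same radius, and the
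integral vanishes.
\end{pf}

\subsection{The iterated residue}\label{ss:R}

Define $R:\G_n\to\C$, on a germ $F$ at $\bfs$, by
\begin{equation}\label{eq:R}
R(F)=\oint\!\cdots\!\oint F\,\prod_kA(z_k)\prod_{l<k}\zeta(z_k,z_l)^{-1}
\,dz_1\cdots dz_n
\end{equation}
The contours are $|z_k-s_k|=r_k$, for small radii $r_1<\cdots<r_n$. Near
$\bfs$, the poles of the integrand lie on the hyperplanes $z_k=s_k$ and
$z_k-s_k=z_l-s_l$, so the choice of radii does not matter. For $n=0$, $R$ is
the identity. By construction, for $G\in M_n$,
\begin{equation}\label{eq:raise}
x_{i_1}^+(f_1)\cdots x_{i_n}^+(f_n)\,G=
\prod_k\theta(\hbar_{i_k})^{-1}\cdot R\big(f_1(z_1)\cdots f_n(z_n)\,G\big)
\end{equation}

\begin{lem}
$R(F)$ depends only on a finite jet of $F$ along a finite set.
\end{lem}

\begin{pf}
For $m>k$, the factor $\zeta(z_m,z_k)^{-1}$ is holomorphic inside the circle
of $z_k$, as $r_m>r_k$. So $R$ vanishes at $\bfs$ unless each $s_k$ is a pole
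of $A_{i_k}$, or equals $s_l-\hbar_{i_ki_l}$ for some $l<k$. This leaves
finitely many $\bfs$. Scaling all radii to $0$ shows that $R(F)=0$ if $F$
vanishes to high enough order at those points.
\end{pf}

\subsection{The module $L(\mu,A)$}\label{ss:L}

Let $J=\bigoplus J_n$, where
\[
J_n=\{G\in M_n: R(FG)=0\text{ for all }F\in\G_n\}
\]
By Lemma \ref{ss:R}, $J_n$ contains every $G$ vanishing to high order on a
certain finite set. Also, it suffices to test $F$ of the form
$f_1(z_1)\cdots f_n(z_n)$. By \eqref{eq:raise}, $J_n$ therefore consists of
the elements killed by all products of $n$ raising operators.

\begin{prop}
$M/J$ is a local module satisfying {\rm(L4)}. The class $\Omega$ of
$1\in M_0$ has highest weight $(\mu,A)$, and every non--zero vector of $M/J$
is mapped to a non--zero multiple of $\Omega$ by some product of raising
operators. In particular, the submodule $L(\mu,A)$ generated by $\Omega$ is
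simple.
\end{prop}

\begin{pf}
$J$ is graded by weight. It is stable under the $x_i^+(f)$, and under
multiplication by symmetric germs, hence under $\Phi_i(u)$ and
$\Res(fg\,\Phi_i)$. If $G\in J_n$, then (L5) and induction on $n$ give
$x_i^+(f)x_j^-(g)G\in J_n$ for all $i,f$. So $x_j^-(g)G\in J_{n+1}$, and $J$
is stable under all the operators.

The weight spaces of $M/J$ are quotients of spaces of jets, so they are
finite--dimensional. On them, $\Phi_i(u)$ is meromorphic and generically
invertible, and has the required multiplier. If $f$ or $K$ vanishes to high
order on a suitable finite set, then $x_i^\pm(f)$ or $x_i^\pm x_j^\pm(K)$
maps $M_n$ into $J$. For the sign $-$ this is because the result vanishes to
high order, and for the sign $+$ it follows from Lemma \ref{ss:R}. So these
operators depend only on finite jets, and Lemma \ref{ss:relations} gives the
relations on $M/J$.

Given a non--zero vector, choose a non--zero weight component of it with $n$
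maximal. Some product of $n$ raising operators maps this component to a
non--zero multiple of $\Omega$, and it kills all the other components.
\end{pf}

By induction, $x^-_{i_n}(f_n)\cdots x^-_{i_1}(f_1)1=\Sh(f_1(z_1)\cdots f_n(z_n))$,
where
\[
\Sh(F)=\sum_{\pi\in\Sym_n}\pi\Big(F\prod_{l<k}\zeta(z_l,z_k)\Big)
\]
Approximating germs by polynomials, we see that $L(\mu,A)$ is the span of the
classes of $\Sh(F)$, for $F\in\G_n$ and $n\geq0$.

\section{Integrability}\label{s:int}

Throughout this section, $L=L(\mu,A)$ and $i\in\bfI$ is fixed.

\subsection{Necessary condition}\label{ss:nec}

\begin{prop}
Suppose that $L_{\mu-N\alpha_i}\neq0$ and $L_{\mu-(N+1)\alpha_i}=0$. Then
there are $b_1,\ldots,b_N\in S$, $C\in\C^\times$ and $m\in\Z$ such that
\begin{equation}\label{eq:form}
A_i(u)=Ce^{2\pi\iota mu}\prod_{k=1}^N
\frac{\theta(u-b_k+\hbar_i)}{\theta(u-b_k)}
\end{equation}
If $\mu(\alpha_i^\vee)\in\Z$, then $m=0$ and $N=\mu(\alpha_i^\vee)$.
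\end{prop}

\begin{pf}
All variables in this proof have colour $i$. We first show that $R=0$ in
$N+1$ variables. Given $\bfs\in S^{N+1}$, reorder it so that
$\operatorname{Re}(s_k/\hbar)$ is non--increasing. For $l<k$, the points
$s_l+\hbar_i$ and $s_k$ of $S$ are then distinct, so
$F=\prod_{l<k}\zeta(z_l,z_k)^{-1}$ is a holomorphic germ at $\bfs$. Near each
permutation of $\bfs$, the germ $\Sh(F)$ is a non--zero constant. It lies in
$J$ by assumption, so $R$ vanishes at all these points.

In $N$ variables, on the other hand, $R$ is non--zero at some point
$(b_1,\ldots,b_N)$. Let $F$ be a monomial in the $z_k-b_k$ of maximal degree
with $R(F)\neq0$. Then $R(FH)=R(F)H(b_1,\ldots,b_N)$ for every germ $H$. For
$f\in\F$, we compute $R(F\cdot f(z_{N+1}))$ by integrating over
$z_1,\ldots,z_N$ first, and get
\[
0=R(F)\,\Res\Big(f(z)A_i(z)\prod_{k=1}^N
\frac{\theta(z-b_k)}{\theta(z-b_k+\hbar_i)}\Big)
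\]
As $f$ is arbitrary, the function multiplying it has no poles on $S$, and is
entire. Its multiplier is $\hbar_i(\mu(\alpha_i^\vee)-N)$. Now (T1) gives
\eqref{eq:form}, together with
\begin{equation}\label{eq:m}
\hbar_i(\mu(\alpha_i^\vee)-N)+m\tau\in\Z
\end{equation}
The last assertion follows, since $\hbar$ has infinite order modulo $\Lambda$.
\end{pf}

\subsection{Sufficient condition}\label{ss:suff}

\begin{prop}
Suppose that $A_i$ has the form \eqref{eq:form}, and let
$\gamma=\sum_jn_j\alpha_j$. Then $L_{\mu-\gamma}=0$ whenever
$n_i>N+\sum_{j\neq i}|a_{ij}|n_j$.
\end{prop}

\begin{pf}
Let $G=\Sh(F)$ have weight $\mu-\gamma$. We must show that $R(HG)=0$ for
every germ $H$.

{\em The wheel condition.} We claim that $G$ vanishes when a variable $w$ of
colour $j\neq i$, and $|a_{ij}|+1$ variables of colour $i$, take the values
\begin{equation}\label{eq:wheel}
w,\quad w-\hbar_{ij},\quad w-\hbar_{ij}-\hbar_i,\quad\ldots,\quad
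w-\hbar_{ij}-|a_{ij}|\hbar_i=w+\hbar_{ij}
\end{equation}
Read this list cyclically. Then $\zeta(y,x)=0$ whenever $y$ is the successor
of $x$. In any total order on the variables, some such $y$ comes before its
$x$. So each term of $\Sh(F)$ has a vanishing factor. The denominators are
non--zero at a generic point of the locus \eqref{eq:wheel}, and the claim
follows by continuity.

{\em Strings.} In the integral \eqref{eq:R} for $R(HG)$, fix the variables of
colour other than $i$ on their circles. We show that the integral over the
remaining variables is zero. Call {\em sources} the numbers
$b_1,\ldots,b_N$, together with $w-\hbar_{ij}$ for each fixed variable $w$,
where $j$ is the colour of $w$. The integral is continuous in the fixed
variables, and in the $b_k$ as long as these move by less than $r_1$. We may
therefore assume that the sources are pairwise distinct modulo
$\Lambda+\Z\hbar$.

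Integrate the variables of colour $i$ by residues, in increasing order of
index. We claim that all poles met are simple, and that in each resulting
term the variables already integrated fill out strings
\[
c,\quad c-\hbar_i,\quad\ldots,\quad c-(p_c-1)\hbar_i\qquad(p_c\geq0)
\]
one for each source $c$. Moreover $p_c\leq1$ if $c$ is one of the $b_k$, and
$p_c=0$ if $c$ comes from a variable of larger index than all those
integrated.

Assume this so far, and let $z$ be the next variable. The factors which
involve both $z$ and a later variable are holomorphic inside the circle of
$z$. Among the other factors, each $b_k$ and each earlier fixed variable
gives a denominator $\theta(z-c)$, where $c$ is the corresponding source. The
string of $c$ gives
\[
\prod_{p=0}^{p_c-1}\frac{\theta(z-c+p\hbar_i)}{\theta(z-c+(p+1)\hbar_i)}
=\frac{\theta(z-c)}{\theta(z-c+p_c\hbar_i)}
\]
Up to a factor holomorphic inside the circle, the integrand is thus
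\[
\prod_{k=1}^N\theta(z-b_k+\hbar_i)\Big/\prod_c\theta(z-c+p_c\hbar_i)
\]
with $c$ running over these sources. Its poles are simple. Each
$c-p_c\hbar_i$ is close to a point of $S$, so none of its non--trivial
$\Lambda$--translates is enclosed. Each residue therefore lengthens one
string by $1$. There is no pole for $c=b_k$ and $p_c=1$, and the claim
follows.

At the end, $\sum_cp_c=n_i$ in every term. By the hypothesis on $n_i$, some
source $w-\hbar_{ij}$ has $p_c>|a_{ij}|$. The term then contains a value of
$G$ at a point satisfying \eqref{eq:wheel}, and is zero.
\end{pf}

Propositions \ref{ss:nec} and \ref{ss:suff} show that $L(\mu,A)$ is
integrable if and only if every $A_i$ has the form \eqref{eq:form}.

\subsection{Finite type}\label{ss:finite}

\begin{lem}
If $L$ is integrable, $\mu$ is integral and $\g$ is finite--dimensional, then
$L$ is finite--dimensional.
\end{lem}

\begin{pf}
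For a weight $\nu$, the space $\bigoplus_{n\in\Z}L_{\nu+n\alpha_i}$ is
finite--dimensional. It is a local module for the single vertex $i$, and
Sections \ref{ss:hw}, \ref{s:model} and \ref{ss:nec} apply verbatim with
$\bfI$ replaced by $\{i\}$. By Lemma \ref{ss:hw} and Proposition
\ref{ss:nec}, the weights of each composition factor form an unbroken string
$\mu',\mu'-\alpha_i,\ldots,\mu'-\mu'(\alpha_i^\vee)\alpha_i$. This string is
stable under the $i$th simple reflection. The set of weights of $L$ is
therefore invariant under the Weyl group. It is finite, since there are only
finitely many dominant integral weights below $\mu$.
\end{pf}

\section{Classification of irreducibles}\label{s:class}

\subsection{Proof of Theorem \ref{ss:theorem}}

(1) Pass to the local module $V$ of Proposition \ref{ss:gauge}. The vector
$\Omega$ becomes a highest weight vector, with eigenvalues changed only by
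constants. By Lemma \ref{ss:hw}, the corresponding $L(\mu,A)$ is a
subquotient of $V$, and so is integrable. Now apply Proposition \ref{ss:nec}.

\medskip
(2) Let $A_i$ be given by \eqref{eq:drinfeld}, and set
$\LL=\LL(\mu,\bfb)=L(\mu,A)\el$. This is an object of $\eL$ by Propositions
\ref{ss:currents}, \ref{ss:L} and \ref{ss:suff}, and Lemma \ref{ss:finite}
gives its finite--dimensionality in finite type. A subspace which is stable
under a current is stable under its residues. By Lemma \ref{ss:hw} and
Proposition \ref{ss:L}, it follows that $\Omega$ generates $\LL$ under the
$\eX_i^-$, and that $\LL$ has no proper non--zero stable subspace.

For irreducibility, we show that any non--zero morphism $\varphi:\eW\to\LL$
is surjective. We may assume that $\eW=W\el$ for a local module $W$. Taking
residues in \eqref{eq:morphism} gives
\[
\varphi(\kappa)\,x_i^\pm(f)=x_i^\pm(f)\,\varphi(\kappa-\hh\alpha_i)
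\]
Choose a weight vector $w$ with $\varphi(\kappa)w\not\equiv0$. Applying
raising operators, we can arrange that $\varphi(\kappa)w=c(\kappa)\Omega$ with
$c\not\equiv0$. If $y$ is a product of lowering operators of weight
$-\gamma$, then $\varphi(\kappa)\,yw=c(\kappa-\hh\gamma)\,y\Omega$. The
vectors $y\Omega$ span $\LL$, so $\varphi$ is surjective.

\medskip
(3) We claim that, for integrable $L(\mu,A)$ and $L(\mu',A')$, the objects
$L(\mu,A)\el$ and $L(\mu',A')\el$ are isomorphic if and only if $\mu=\mu'$
and each $A'_i/A_i$ is constant.

An isomorphism $\varphi$ forces $\mu=\mu'$. On the $\mu$--weight space it
satisfies $\varphi(\kappa)A_i(u)=A'_i(u)\varphi(\kappa-\hbar\alpha_i)$, so the
ratio does not depend on $u$. Conversely, choose a linear form $\ell$ on
$\fa$ with $e^{\hbar\ell(\alpha_i)}=A'_i/A_i$. The scalar gauge
transformation $e^{\ell(\kappa)}$ multiplies $\Phi_i$ by
$e^{\hbar\ell(\alpha_i)}$, and $x_i^\pm$ by $e^{\hbar\ell(\alpha_i)/2}$. The
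result is a simple local module of highest weight $(\mu,A')$, which is
isomorphic to $L(\mu,A')$ by Lemma \ref{ss:hw}. This proves the claim.

Moving a $b_{i,k}$ by an element of $\Lambda$ multiplies \eqref{eq:drinfeld}
by a constant. Conversely, the divisor of \eqref{eq:drinfeld} on $E_\tau$ is
$(T-1)\sum_k[b_{i,k}]$, where $T$ is translation by $-\hbar_i$. As $T$ has no
finite orbits, $T-1$ is injective on divisors. So this divisor determines
$\bfb_i$ modulo $\Lambda$.

\medskip
(4) Write $\eV\cong V\el$ as in Proposition \ref{ss:gauge}. If $W\subset V$
is a non--zero submodule, then $W\el$ inherits (EQ4), and so is an object of
$\eL$. The inclusion is an injective morphism. Hence $V$ is simple if $\eV$
is irreducible. By Proposition \ref{ss:gauge}, $V$ is also simple if $\eV$ is
$\lambda$--flat with no proper non--zero stable subspace. In either case
$V\cong L(\mu,A)$ for some $(\mu,A)$, by Lemma \ref{ss:hw}. By Proposition
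\ref{ss:nec}, the $A_i$ are constant multiples of \eqref{eq:drinfeld} for a
Drinfeld datum $(\mu,\bfb)$. The claim in (3) now gives
$\eV\cong\LL(\mu,\bfb)$. \qed

\subsection{Stable subspaces do not detect irreducibility}\label{ss:example}

Let $\g=\mathfrak{sl}_2$, with simple root $\alpha$ and fundamental weight
$\varpi$, and let $\LL=\LL(\varpi,\{b\})$. This object is two--dimensional,
with weights $\pm\varpi$. Choose rank one idempotents $p_+,p_-$ on $\C^2$
with no common eigenvector. Let $\eV$ be the gauge transform of
$\LL\otimes\C^2$ by the function $\varphi$ which acts on
$\LL_{\pm\varpi}\otimes\C^2$ as $\exp(2\pi\iota(\kappa,\alpha)p_\pm)$.

This $\varphi$ is holomorphic, invertible and $P^\vee$--periodic, and it
multiplies $\Phi(u)$ by the constant matrices $\exp(4\pi\iota\hbar p_\pm)$.
So $\eV\in\eL$, and $\Phi(u)$ has four distinct eigenvalues on $\eV$. A
stable subspace of $\eV$ is a sum of eigenlines. It is thus preserved by
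$\varphi$, and is stable in $\LL\otimes\C^2$ as well. It follows that it
equals $\LL\otimes U$, with $U$ invariant under both $p_+$ and $p_-$. Hence
$U=0$ or $U=\C^2$.

Therefore $\eV$ has no proper non--zero stable subspace, and its highest
weight vectors have the same Drinfeld datum as $\LL$. Yet
$\eV\cong\LL\oplus\LL$. In particular, $\lambda$--flatness cannot be dropped
from Theorem \ref{ss:theorem}(4).

\subsection{Non--integral weights}\label{ss:nonintegral}

The axioms allow weights which are not integral. For example, if all
$\hbar\mu_i\in\Z$, then $\C$ in weight $\mu$, with $\Phi_i=1$ and
$\eX_i^\pm=0$, is an object of $\eL$. In the classification, integrality was
used only to solve \eqref{eq:m}. The same proof therefore shows that
arbitrary irreducible objects are parametrised by the pairs $(\mu,\bfb)$ with
$\bfb_i\in E_\tau^{N_i}/\Sym_{N_i}$ and
$\hbar_i(\mu(\alpha_i^\vee)-N_i)\in\Lambda$ for all $i$. The highest weight is
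then given by \eqref{eq:form}, with $m$ determined by \eqref{eq:m}.

\end{document}
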